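\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Br}{\mathrm{Br}}

\title[Quantum pseudo-Anosov maps at roots of unity]{On the Zariski density of quantum \\ pseudo-Anosov maps at a fixed root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

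\begin{abstract}
A mapping class of a surface acts on the irreducible representations of the quantum moduli space of $G$-local systems at a root of unity. We prove that for every pseudo-Anosov class, at any fixed root of unity of odd order, the intertwiners along a very general orbit are Zariski dense in the full projective linear group. This holds for every simple group $G$ and surfaces with at least two punctures (the order being prime to $3$ in type $G_2$). For Kauffman bracket skein algebras it holds for all punctured surfaces, and for closed surfaces of genus at least $3$ at odd prime power orders. As a consequence, the unit and the first iterates of any non-central skein form a basis of the localized skein algebra over its center. Each of these properties characterizes pseudo-Anosov classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a complex simple algebraic group of adjoint type, and $\Sigma$ an oriented surface of genus $g$ with $n$ punctures, where $3g-3+n>0$. Let $\e$ be a root of unity of odd order $l\geq 3$.

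The known quantizations at $\e$ of the moduli space of $G$-local systems on $\Sigma$ share one feature: their central localization is a division algebra of finite dimension over its center. Baseilhac, Faitg and Roche proved this for the quantum graph algebras and their invariants under the small quantum group \cite{BFR}. It also holds for the Kauffman bracket skein algebras \cite{PS,FKL1,FKL2}, and for the quantum tori of Fock and Goncharov \cite{FG2,GS}. So a generic central character carries exactly one irreducible representation.

One reason to study these representations, put forward in \cite{BFR}, is their r\^ole as state spaces of TQFTs for manifolds endowed with a flat connection. The basic operators of such a theory are the intertwiners attached to a mapping class $\phi$. They go from the state space at one character to the state space at its image by $\phi$. For $G=\PGL_2$ they were introduced by Bonahon and Liu \cite{BL}. Their traces at fixed characters are the subject of the volume conjecture of \cite{BWY}, and are closely related to quantum hyperbolic invariants \cite{BB,GY}.

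\smallskip

In this paper we ask how much of the complexity of $\phi$ is seen by these operators. For the Witten--Reshetikhin--Turaev representations, the conjecture of Andersen, Masbaum and Ueno \cite{AMU} says that a pseudo-Anosov class has infinite order when the level is large enough (see \cite{De} for a recent result). There the level has to depend on $\phi$, because at each level the kernel contains pseudo-Anosov classes.

Our main result is that, once the flat connection is allowed to move, a single root of unity is enough, and one gets much more than infinite order. The intertwiners of the iterates of any pseudo-Anosov class satisfy no algebraic relation at all. This is true already for $l=3$ (outside type $G_2$). The proof rests on the division algebra property.

\smallskip

The closest results we know are of two kinds. The image of the whole mapping class group in the $SO(3)$ quantum representations of prime level is dense \cite{LW,DGS}. In the classical setting, Katzarkov, Pantev and Simpson \cite{KPS} proved that large monodromy groups have Zariski dense orbits on character varieties. Our statements concern a single mapping class, and its action on the state spaces lying above the character variety.

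\medskip

\noindent {\bf Statements and plan of the paper.} Assume $n\geq 1$. An ideal triangulation of $\Sigma$ determines a quantum torus $\Tt$, which quantizes the space $\Xx_{G,\Sigma}$ of framed $G$-local systems \cite{FG1,FG2,GS}. Mapping classes act on its division ring of fractions. All irreducible representations of $\Tt$ have the same dimension $M$; for instance $M=l^{3g-3+n}$ when $G=\PGL_2$. Denote by $\Rep(\Tt)$ the variety of algebra morphisms $\Tt\to\Mat_M(\mc)$. We stress that they are \emph{not} taken up to conjugation. A mapping class acts birationally on $\Rep(\Tt)$ by $\rho\mapsto\rho\circ\phi$. The \emph{puncture weights} of $\rho$ are its values on the central monomials which quantize the monodromies around the punctures. ``Very general'' means outside a countable union of proper subvarieties.

\begin{teo}\label{main} {\rm (see \S\ref{proofmain})}
Assume that $n\geq 2$, or that $n=1$ and $G=\PGL_2$. If $G$ has type $G_2$, assume that $l$ is prime to $3$. For a mapping class $\phi$ fixing each puncture, the following are equivalent:

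(i) $\phi$ is pseudo-Anosov;

(ii) for very general $\rho\in\Rep(\Tt)$, the representations $\rho\circ\phi^j$, $j\geq0$, are Zariski dense in the set of points of $\Rep(\Tt)$ with the same puncture weights as $\rho$.
\end{teo}

To read this in terms of intertwiners, fix the puncture weights. There are standard clock and shift representations $\rho_x$, indexed by the points $x$ of a torus $T$, and the map $(x,\Lambda)\mapsto\Lambda\rho_x\Lambda^{-1}$ is a finite covering of the set of representations with these weights. Write
\[ \rho_{x_0}\circ\phi^j=\Lambda_j\,\rho_{x_j}\,\Lambda_j^{-1}. \]
Then (ii) says that the sequence $(x_j,\Lambda_j)$ is Zariski dense in $T\times\PGL_M$.

Theorem \ref{main} follows from a statement about arbitrary cluster transformations. The terms are defined in \S\ref{seccluster}.

\begin{teo}\label{cluster} {\rm (see Prop.\,\ref{criterion} and \S\ref{sectensors})}
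Let $\Tt$ be the quantum torus of an exchange matrix $B$ satisfying Assumption \eqref{H}. Let $\phi$ be a cluster transformation which fixes the Casimirs and has no periodic horizontal cluster divisor. Then every $\phi$-invariant rational function on $\Rep(\Tt)$ is a Casimir.

The hypothesis on divisors holds if $B$ has a reddening sequence and $0$ is the only $\phi$-periodic integral tropical point of the Langlands dual cluster Poisson variety.
\end{teo}

Here is the idea of the proof. An algebraic relation between intertwiners produces a $\phi$-invariant tensor on the division algebra. Such a tensor has no poles, since they would be periodic. It is also bounded at infinity, since otherwise Kempf's instability theorem would give a subspace stable under the clock and shift matrices. So it is constant in every cluster chart. Comparing two adjacent charts shows that it commutes with every cluster coordinate, and this forces it to be $\PGL_M$-invariant. The general tools are collected in \S\ref{secprelim}, and the hypotheses are checked for surfaces in \S\ref{secsurfaces}.

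\smallskip

Section \ref{secskein} deals with the Kauffman bracket skein algebra $\Ss(\Sigma)$ at a root of unity of order $2l$. It corresponds to the case $\mathfrak{g}=\mathfrak{sl}_2$ of the moduli algebras discussed in \cite{BFR}. Its central localization $Q(\Ss(\Sigma))$ is a division algebra of PI-degree $M=l^{3g-3+n}$. We call an automorphism of a central simple algebra \emph{full} if every invariant rational function of a matrix representation depends only on its central character (Def.\,\ref{deffull}).

\begin{teo}\label{skein} {\rm (see \S\ref{secskein})}
Assume that $n\geq1$, or that $n=0$, $g\geq3$ and $l$ is a prime power. A mapping class acts on $Q(\Ss(\Sigma))$ by a full automorphism if and only if it is pseudo-Anosov.
\end{teo}

For closed surfaces we use the Brauer group of the character variety in place of cluster charts.

\medskip

\noindent {\bf Applications to representations.} By Lemma \ref{lemfull}, these theorems have the following concrete form.

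\begin{cor}\label{basis}
Let $D$ be the division ring of fractions of $\Tt$ as in Th.\,\ref{main}, or $Q(\Ss(\Sigma))$ as in Th.\,\ref{skein}. Let $\phi$ be pseudo-Anosov. For every non-central element $a\in D$, the elements
\[ 1,\ a,\ \phi(a),\ \ldots,\ \phi^{M^2-2}(a) \]
form a basis of $D$ over its center.
\end{cor}

For example, let $c$ be an essential non-peripheral simple closed curve. In a generic irreducible representation $V$ of $\Ss(\Sigma)$, the identity and the operators of the first $M^2-1$ curves in the orbit of $c$ form a basis of $\mathrm{End}(V)$.

\smallskip

Let us say what is not proved here. Our results concern very general orbits. They do not control the intertwiner at a given fixed character, so they prove neither the conjecture of \cite{AMU} nor that of \cite{BWY}. In rank at least two we use the cluster quantization and not the graph algebras of \cite{BFR}, and we leave out once-punctured and closed surfaces.

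\section{General preliminaries}\label{secprelim}

All fields contain $\mc$, and all automorphisms are $\mc$-linear.

\subsection{Full automorphisms}
Let $D$ be a central simple algebra of degree $M\geq2$ over a field $K$. Denote by $P$ the $K$-variety of isomorphisms from $D$ to $\Mat_M$. It is a torsor under $\PGL_M$. Let $L$ be its function field; $K$ is algebraically closed in $L$. An automorphism $\phi$ of the ring $D$ acts on $K$, $P$ and $L$, and commutes with $\PGL_M$. The equivariant maps $P\to\Mat_M^{\otimes r}$ are the same thing as the elements of $D^{\otimes r}$. Here and below, tensor powers of $D$ are taken over its center.

\begin{defi}\label{deffull}
The automorphism $\phi$ is \emph{full} if $L^\phi\subset K$.
\end{defi}

\begin{lem}\label{lemfull}
1. Fullness is unchanged if $\phi$ is replaced by a non-zero power. It is also unchanged if $D$ is replaced by $D\otimes_KK'$, where $K'$ is an algebraic extension of $K$ to which $\phi$ extends.

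2. If $\phi$ is full and $a\in D\setminus K$, then $1,a,\phi(a),\ldots,\phi^{M^2-2}(a)$ is a $K$-basis of $D$.
\end{lem}

\begin{proof}
1. In both cases the new field of invariants contains $L^\phi$ and is algebraic over it. The claim follows because $P$ is geometrically integral.

2. Let $m$ be the least integer such that $\phi^m(a)$ lies in the $K$-span $V$ of $1,a,\ldots,\phi^{m-1}(a)$. Then $V$ is $\phi$-stable of dimension $m+1\geq2$. It defines an equivariant and $\phi$-invariant map from $P$ to a Grassmannian of $\Mat_M$. By fullness this map is constant on the $K$-variety $P$. Its value is therefore a $\PGL_M$-stable subspace which strictly contains the scalars. Hence $m+1=M^2$.
\end{proof}

The group $H$ in the next lemma is the difference Galois group, or algebraic hull, of the intertwiners.

\begin{lem}\label{galois}
Assume that $C:=K^\phi$ is algebraically closed and that $K$ is finitely generated over $C$.

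1. There are a closed subgroup $H\subset\PGL_M$ over $C$, and an equivariant $\phi$-invariant morphism $\sigma\colon P\to\PGL_M/H$, such that $L^\phi=\sigma^*C(\PGL_M/H)$. In particular $\phi$ is full if $H=\PGL_M$.

2. If $D$ is a division algebra and $P$ has an equivariant map to $\PGL_M/H'$, then $H'$ acts irreducibly on $C^M$. In particular $H'$ is reductive.
\end{lem}

\begin{proof}
1. The subfield $L^\phi$ is stable under $\PGL_M$, so it is the function field of a $\PGL_M$-variety over $C$. Its field of $\PGL_M$-invariants is $K^\phi=C$. By Rosenlicht's theorem this variety has a dense orbit $\PGL_M/H$ (see \cite[\S1--2]{PV}). The resulting rational map $\sigma$ is equivariant, so it is defined on the whole torsor $P$.

2. A proper non-zero $H'$-stable subspace would give an equivariant map from $P$ to a Grassmannian of $C^M$, that is, a proper non-zero right ideal of $D$.
\end{proof}

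\subsection{A Liouville lemma}
Let $C$ be algebraically closed, and $W$ a finite-dimensional representation of $\PGL_M$ over $C$. We use Kempf's theorem \cite{Ke} in the following form. To each non-zero $w\in W$ at which all homogeneous invariants of positive degree vanish, there is attached a proper parabolic subgroup $P(w)$, such that $P(c\,gw)=gP(w)g^{-1}$ for all $c\in C^\times$ and $g\in\PGL_M$.

\begin{lem}\label{liouville}
Let $A\subset\PGL_M$ be a subgroup acting irreducibly on $C^M$. Let $w(x)=\sum_\nu w_\nu x^\nu$ be a Laurent polynomial in several variables with coefficients in $W$. Assume that each non-zero $w_\nu$ is an eigenvector of $A$, and that $p(w(x))$ is constant for every invariant polynomial $p$ on $W$. Then $w(x)$ is constant.
\end{lem}

\begin{proof}
If not, the Newton polytope of $w(x)$ has a vertex $\nu\neq0$. Let $p$ be a homogeneous invariant of degree $e>0$. The coefficient of $x^{e\nu}$ in $p(w(x))$ is $p(w_\nu)$, so $p(w_\nu)=0$. Since $A$ preserves the line of $w_\nu$, it normalizes $P(w_\nu)$, and so is contained in it. This contradicts irreducibility.
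\end{proof}

The link between irreducible finite subgroups and anisotropy over Laurent polynomial rings is familiar from the theory of loop torsors \cite{GP}.

\subsection{A generation lemma}
The next lemma describes a Lie algebra spanned by clock and shift matrices.

\begin{lem}\label{generation}
Let $A$ be a finite $\mz/l$-module with a non-degenerate alternating form $\omega\colon A\times A\to\mz/l$. Let $(e_i)_{i\in I}$, $|I|\geq2$, generate $A$. Assume that the graph in which $i,j$ are joined when $\omega(e_i,e_j)$ is invertible is connected. Let $R\subset A$ contain all multiples of all the $e_i$, and satisfy
\[ a,b\in R,\quad \omega(a,b)\neq0\quad\Longrightarrow\quad a+b\in R. \]
Then $R=A$.
\end{lem}

\begin{proof}
Let $1,2$ be joined, and put $A_0=\langle e_1,e_2\rangle\cong(\mz/l)^2$. Then $A=A_0\oplus A_0^\perp$. Consider the moves $u\mapsto u\pm e_i$, for $i=1,2$, allowed when $\omega(u,e_i)\neq0$. They connect any two non-zero elements of $A_0$. So for $v\in A_0^\perp$, the condition $u+v\in R$ does not depend on $u\in A_0\setminus\{0\}$. Let $A'$ be the set of $v\in A_0^\perp$ satisfying it. We have $0\in A'$.

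Let $v,v'\in A'$. As $l$ is odd, one of the two numbers $\omega(e_1+v,\pm e_2+v')$ is non-zero. Hence $v+v'\in A'$, and $A'$ is a subgroup.

Let $i,j$ be joined, write $e_i=u+v$ and $e_j=u'+v'$ with $u,u'\in A_0$ and $v,v'\in A_0^\perp$, and assume $v'\in A'$. If $u\neq0$ then $v\in A'$, because $e_i\in R$. If $u=0$ then $v\in R$ and $\omega(v,e_1+v')\neq0$, so $v+v'\in A'$, and again $v\in A'$. By connectedness $A'=A_0^\perp$.

It remains to reach the non-zero elements $v\in A_0^\perp$. Choose $v'\in A_0^\perp$ with $\omega(v',v)\neq0$, and add $e_1+v'$ to $-e_1+v-v'$.
\end{proof}

\section{Quantum cluster tori at roots of unity}\label{seccluster}

\subsection{Seeds and mutations}\label{seeds}
Let $B=(b_{ij})_{i,j\in I}$ be an integer matrix, and $d_i$ positive integers such that $\omega(e_i,e_j):=d_ib_{ij}$ is a skew-symmetric form on $N=\mz^I$. Join $i$ and $j$ when $b_{ij}\neq0$. We assume:
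\begin{equation}\label{H}
|I|\geq2,\quad\text{this graph is connected},\quad\text{$l$ is prime to every non-zero $d_ib_{ij}$.}
\end{equation}
The last condition is imposed on the initial matrix only. It implies that $\e_i:=\e^{d_i}$ has order $l$.

The quantum torus $\Tt$ has a basis $X^\nu$, $\nu\in N$, with $X^\nu X^{\nu'}=\e^{\omega(\nu,\nu')}X^{\nu+\nu'}$. Put $X_i=X^{e_i}$ and $Y_i=X_i^l$. Let $D$ be the division ring of fractions of $\Tt$, and $K$ its center. Define
\[ N_0=\ker\omega,\qquad N_l=\{\nu\mid\omega(\nu,N)\subset l\mz\},\qquad A=N/N_l. \]
The center of $\Tt$ is $\mc[N_l]$, the form $\omega$ is non-degenerate on $A$, and $|A|=M^2$, where $M$ is the degree of $D$. There is a basis $(E_a)_{a\in A}$ of $\Mat_M(\mc)$ with $E_aE_b=\e^{\omega(a,b)}E_{a+b}$; these are the clock and shift matrices. They identify $A$ with an irreducible subgroup of $\PGL_M$. The variety $\Rep(\Tt)$ is a $\PGL_M$-torsor over $\mathrm{Spec}\,\mc[N_l]$, and its function field is the field $L$ of \S\ref{secprelim}. The \emph{Casimirs} are the elements of the field $\Bbbk=\mc(N_0)\subset K$.

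For $k\in I$ put $b_k(\nu)=\omega(e_k,\nu)/d_k\in\mz$. There is an automorphism $\mu_k$ of $D$ determined by
\begin{equation}\label{mutation}
\mu_k(X^\nu)=X^\nu\prod_{r=1}^{b_k(\nu)}\bigl(1+\e_k^{2r-1}X_k\bigr)^{-1}\qquad\text{when }b_k(\nu)\geq0.
\end{equation}
The seed mutated at $k$ has the variables $X_k^{-1}$ and $\mu_k(X^{e_j+\max(b_{kj},0)e_k})$, $j\neq k$ \cite{FG2}. Its quantum torus is $\mu_k(\Tt)$. Iterating, we get a quantum torus $\Tt_s\subset D$ for each seed $s$. The $l$-th powers $Y_{i;s}$ of its variables follow the classical mutation rules (see (b) below). So they generate a subfield $\mc(Y)\subset K$ which does not depend on $s$. The field $\Bbbk$ does not depend on $s$ either.

Suppose that a seed $s$ has the same data $(B,d)$ as the initial one, after relabelling. The automorphism of $D$ which sends the initial variables to those of $s$ is called a \emph{cluster transformation}. It permutes the tori $\Tt_t$.

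\subsection{Cluster divisors and local orders}
Let $\Uu$ be the upper cluster algebra of $B$ over $\mc$, with principal coefficients and invertible frozen variables. For a seed $s$ let $\Ll_s$ be the Laurent polynomial ring in its cluster variables $x_{i;s}$ and the frozen variables. It is the localization of $\Uu$ at the $x_{i;s}$. We identify $Y_{j;s}$ with the monomial $\hat y_{j;s}\in\Ll_s$, whose exponent is the $j$-th column of the extended exchange matrix \cite{FZ}. This matrix is split injective, so $\Ll_s$ is a Laurent polynomial ring over $\mc[Y_s^{\pm1}]$. We use two known facts.

\smallskip

(a) The ring $\Uu$ is factorial. Its units are the scalar multiples of frozen monomials, and the cluster variables of a seed are pairwise non-associate primes \cite[\S4]{CKQ}.

\smallskip

(b) There is a quantization at $\e$ of this cluster structure, with quantum tori $\widetilde\Tt_s$. Every quantum cluster variable lies in every $\widetilde\Tt_s$. The $l$-th powers of the quantum cluster variables are central and satisfy the classical exchange relations \cite[Th.\,A and \S3]{NTY}. The quantum $\hat y$-monomials generate a copy of $\Tt_s$ in $\widetilde\Tt_s$, compatibly with mutations \cite{BZ2,Tr}.

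\begin{defi}
A discrete valuation $v$ of $\mc(Y)$ is \emph{visible} in the seed $s$ if it is the order of vanishing along an irreducible hypersurface of $\mathrm{Spec}\,\mc[Y_s^{\pm1}]$. It is a \emph{cluster divisor} if it is visible in some seed. It is \emph{horizontal} if it is trivial on $\Bbbk\cap\mc(Y)$.
\end{defi}

\begin{lem}\label{orders}
1. Each cluster divisor $v$ is the restriction of the valuation of a unique prime $z$ of $\Uu$, up to units, with the following property: $v$ is invisible in a seed $t$ if and only if $z$ is a cluster variable of $t$, and otherwise $z$ and the equation of $v$ generate the same ideal of $\Ll_t$. In particular only finitely many cluster divisors are invisible in a given seed.

2. Let $\mathcal O_v\subset\mc(Y)$ be the valuation ring of $v$. The subring $\Tt_v:=\mathcal O_v\Tt_s$ of $D$ is the same for all seeds $s$ in which $v$ is visible.
\end{lem}

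\begin{proof}
1. Let $v$ be visible in $s$. Its equation remains irreducible in $\Ll_s$. So it defines a prime $z$ of $\Uu$, whose valuation restricts to $v$. If $z=x_{i;t}$, then $v(Y_{j;t})$ is the $(i,j)$ entry of the exchange matrix of $t$. It is non-zero for some $j$, so $v$ is invisible in $t$. If $z$ is not a cluster variable of $t$, it generates a prime ideal of height one in $\Ll_t$. By flatness, the contraction of this ideal to $\mc[Y_t^{\pm1}]$ has height at most one, and it is non-zero since $v$ is non-trivial. So $v$ is visible in $t$, and its equation generates $z\Ll_t$.

2. Let $v$ be visible in $s$ and $t$. By the separation formula \cite{FZ}, $x_{i;t}$ is the product of a unit of $\Ll_s$ and a polynomial $F_i(Y_s)$. By item 1 we have $v(F_i)=0$. Put $F=\prod_iF_i$. By (b), the quantum cluster variables of $t$ lie in $\widetilde\Tt_s$, and their $l$-th powers are invertible in $\widetilde\Tt_s[F^{-1}]$. Hence $\widetilde\Tt_t\subset\widetilde\Tt_s[F^{-1}]$. The $\Tt_s$-module $\widetilde\Tt_s$ is free with a basis containing $1$. Therefore
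\[ \Tt_t\subset D\cap\widetilde\Tt_s[F^{-1}]=\Tt_s[F^{-1}]\subset\mathcal O_v\Tt_s. \]
We conclude by exchanging $s$ and $t$.
\end{proof}

\subsection{Periodic divisors and tropical points}
Let $\Xx^\vee$ be the Langlands dual cluster Poisson variety, and $\Xx^\vee(\mz^t)$ its set of integral tropical points. Each seed identifies this set with $\mz^I$. If $B$ has a reddening sequence, then $\Uu$ has a basis of theta functions (\cite{GHKK}; see also the appendix of \cite{Qin}). In a seed $s$ with exchange matrix $B_s$, its elements are
\begin{equation}\label{theta}
x_s^{\gamma}\,F_{B_s,\bar\gamma}(Y_s).
\end{equation}
Here $x_s^\gamma$ runs over the monomials of $\Ll_s$, and $\bar\gamma\in\mz^I$ is the unfrozen part of $\gamma$. The polynomial $F_{B_s,\bar\gamma}$ depends only on $B_s$ and $\bar\gamma$, and equals $1$ when $\bar\gamma=0$. The basis does not depend on $s$, and neither does the point of $\Xx^\vee(\mz^t)$ which $\bar\gamma$ attaches to a basis element.

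\begin{prop}\label{criterion}
Assume that $B$ has a reddening sequence. Let $\phi$ be a cluster transformation whose only periodic point in $\Xx^\vee(\mz^t)$ is $0$. Then no horizontal cluster divisor is $\phi$-periodic.
\end{prop}

\begin{proof}
Let $s$ be the seed defining $\phi$. The frozen part of its extended exchange matrix is invertible over $\mz$. Send $x_i$ to $x_{i;s}$, and transform the frozen monomials by this matrix. This sends $Y_j$ to $Y_{j;s}$, and respects the exchange relations up to frozen monomials. So it defines an automorphism $\tilde\phi$ of $\Uu$ which extends the action of $\phi$ on $\mc(Y)$. By \eqref{theta}, $\tilde\phi$ permutes the theta functions, compatibly with the action of $\phi$ on $\Xx^\vee(\mz^t)$.

Let $v$ be a cluster divisor fixed by $\phi^r$, and $z$ its prime. Then $\tilde\phi^r(z)$ is the product of $z$ and a unit. So the finite set of tropical points which occur in the theta expansion of $z$ is $\phi^r$-stable. By assumption it is $\{0\}$. Thus $z$ is a Laurent polynomial in the frozen variables. In particular $v$ is visible in the initial seed, and any two exponents of its equation differ by an element of $\ker B=N_0$. This equation is a Casimir times a monomial, so $v$ is not horizontal.
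\end{proof}

\section{Invariant tensors of a cluster transformation}\label{sectensors}

This section proves the first claim of Th.\,\ref{cluster}. Let $\phi$ be a cluster transformation which fixes $\Bbbk$ pointwise and has no periodic horizontal cluster divisor.

\subsection{Invariant tensors are regular}
For a subring $\mathcal R\subset D$ and $r\geq1$, denote by $\mathcal R^{(r)}$ the subring of $D^{\otimes r}$ generated by the $r$ copies of $\mathcal R$.

\begin{prop}\label{regular}
1. For every seed $s$ we have $(D^{\otimes r})^\phi\subset\Bbbk\,\Tt_s^{(r)}$.

2. We have $K^\phi=\Bbbk$.
\end{prop}

\begin{proof}
1. Let $\tau$ be invariant. Consider the set of horizontal cluster divisors $v$ such that $\tau\notin\Tt_v^{(r)}$. By Lemma \ref{orders} it is well-defined and finite. It is also $\phi$-stable, so it is empty. Now $\Tt_s^{(r)}$ is a free module over the factorial ring $\mc[Y_s^{\pm1}]$, and it spans $D^{\otimes r}$ over $\mc(Y)$. The coordinates of $\tau$ in a basis of this module have no horizontal poles. So their denominators are Casimirs.

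2. Let $f\in K^\phi$ be non-zero. By item 1 applied to $f$ and $f^{-1}$, $f$ is a unit of $\Bbbk\Tt_s$ for every $s$. In the initial seed this gives $f=cX^\nu$ with $c\in\Bbbk$. Since $e_k\notin N_0$, the factors $1+\e_k^{2r-1}X_k$ are not units of $\Bbbk\Tt$. So by \eqref{mutation}, $f$ is a unit of $\mu_k(\Bbbk\Tt)$ only if $b_k(\nu)=0$. This holds for all $k$, whence $\nu\in N_0$.
\end{proof}

\subsection{Invariant tensors are constant}
Let $C$ be an algebraic closure of $\Bbbk$, and put $D_C=D\otimes_\Bbbk C$. Choose a complement $\bar N$ of $N_0$ in $N$. The algebra $C\Tt\subset D_C$ is the quantum torus over $C$ with lattice $\bar N$. So $D_C$ is still a division algebra. Its center $K_C$ satisfies $K_C^\phi=C$, and $(D_C^{\otimes r})^\phi=(D^{\otimes r})^\phi\otimes_\Bbbk C$.

\begin{prop}\label{constant}
In every seed, each $\tau\in(D_C^{\otimes r})^\phi$ is a $C$-linear combination of tensors $X^{\nu_1}\otimes\cdots\otimes X^{\nu_r}$ with $\nu_1+\cdots+\nu_r\in N_0$.
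\end{prop}

\begin{proof}
The argument is the same in all seeds, so we omit $s$. By Prop.\,\ref{regular}, $\tau\in C\Tt^{(r)}$. The map $X^\nu\mapsto E_\nu x^\nu$, $\nu\in\bar N$, is a point of $P$ with values in the field $C(\bar N)$. It induces an injective map
\[ C\Tt^{(r)}\longrightarrow\Mat_M(C)^{\otimes r}\otimes_CC[\bar N], \]
which preserves the gradings by $\bar N$. Let $w(x)=\sum_\nu w_\nu x^\nu$ be the image of $\tau$. The coefficient $w_\nu$ is a combination of tensors $E_{a_1}\otimes\cdots\otimes E_{a_r}$ with $a_1+\cdots+a_r=\nu$ in $A$. So it is an eigenvector for conjugation by $A$.

Let $p$ be a $\PGL_M$-invariant polynomial on $\Mat_M^{\otimes r}$. Then $p(w(x))$ is the element $p(\tau)$ of $K_C$. It is $\phi$-invariant, so it lies in $C$. By Lemma \ref{liouville}, $w(x)$ is constant. Hence $\tau$ has degree $0$.
\end{proof}

\subsection{Comparison of adjacent seeds}
Let $\xi\colon N\to\mz$ be a linear form vanishing on $N_0$. Define a $C$-linear derivation of $D_C$ by $\partial_\xi(X^\nu)=\xi(\nu)X^\nu$. Fix $k\in I$, and let $\partial'_\xi=\mu_k\partial_\xi\mu_k^{-1}$ be the similar derivation for the mutated seed. Note that $b_k$ vanishes on $N_0$. Put
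\[ y_k=\sum_{j=1}^{l-1}\frac{(-X_k)^j}{\e_k^j-\e_k^{-j}}. \]
This element comes from the logarithmic derivative of the cyclic quantum dilogarithm of \cite{FK}.

\begin{lem}\label{derivations}
We have $(1+Y_k)(\partial_\xi-\partial'_\xi)=\xi(e_k)\bigl(\mathrm{ad}(y_k)-Y_k\,\partial'_{b_k}\bigr)$.
\end{lem}

\begin{proof}
Both sides are derivations. So it suffices to evaluate them on $Z=\mu_k(X^\nu)$ with $b:=b_k(\nu)\geq0$. Put $z_r=\e_k^{2r-1}X_k$. By \eqref{mutation},
\[ (\partial_\xi-\partial'_\xi)Z=-\xi(e_k)\,Z\sum_{r=1}^b\frac{z_r}{1+z_r}. \]
Since $l$ is odd and $z_r^l=Y_k$, we have
\[ (1+Y_k)\frac{z_r}{1+z_r}=Y_k-\sum_{j=1}^{l-1}(-z_r)^j,\qquad\sum_{r=1}^b(-z_r)^j=\frac{\e_k^{2bj}-1}{\e_k^j-\e_k^{-j}}\,(-X_k)^j. \]
The claim follows from $\partial'_{b_k}Z=bZ$ and $[X_k^j,Z]=(\e_k^{2bj}-1)ZX_k^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cluster}]
The second claim is Prop.\,\ref{criterion}. For the first, by Lemma \ref{lemfull}(1) and Prop.\,\ref{regular}(2), it suffices to show that $\phi$ is full on $D_C$.

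Let $H$ and $\sigma$ be given by Lemma \ref{galois}. The group $H$ is reductive, so $\PGL_M/H$ is affine, and $H$ is the stabilizer of a vector in some representation. Every irreducible representation of $\PGL_M$ occurs in a tensor power of $\Mat_M$. So $H$ is the common stabilizer of finitely many tensors in the spaces $\Mat_M^{\otimes r}$. Composing $\sigma$ with their orbit maps, we get $\phi$-invariant tensors $\tau_1,\ldots,\tau_m$ in the spaces $D_C^{\otimes r}$. The $K_C$-Lie algebra
\[ \mathfrak h=\{y\in D_C\mid\mathrm{ad}(y)\tau_i=0\text{ for all }i\} \]
has dimension $\dim H+1$. We have to show that $\mathfrak h=D_C$.

The algebra $D_C$ is graded by $A$, and its homogeneous components are the lines $K_CX^\nu$. By Prop.\,\ref{constant} the $\tau_i$ have degree $0$. So $\mathfrak h$ is the sum of the components indexed by a subset $R\subset A$.

A derivation of $D_C$ preserves $K_C$, so it acts on $D_C^{\otimes r}$ by the Leibniz rule. The derivations which kill all the $\tau_i$ form a $K_C$-vector space. By Prop.\,\ref{constant}, applied to the initial seed and to its mutation at $k$, this space contains all the $\partial_\xi$ and $\partial'_\xi$. Take $\xi$ with $\xi(e_k)\neq0$. Lemma \ref{derivations} shows that $y_k\in\mathfrak h$.

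By \eqref{H}, $e_k$ has order $l$ in $A$. So the terms of $y_k$ have distinct degrees, and $R$ contains all multiples of $e_k$. Finally
\[ [X^\nu,X^{\nu'}]=\bigl(\e^{\omega(\nu,\nu')}-\e^{-\omega(\nu,\nu')}\bigr)X^{\nu+\nu'}. \]
Hence $R$ satisfies the hypotheses of Lemma \ref{generation}, and $R=A$.
\end{proof}

\section{Pseudo-Anosov maps of punctured surfaces}\label{secsurfaces}

\subsection{The cluster structure}\label{recall}
We use the following results of Fock--Goncharov \cite{FG1} and Goncharov--Shen \cite{GS}.

\smallskip

(1) The space $\Xx_{G,\Sigma}$ has a cluster Poisson structure, on which mapping classes act by cluster transformations. The Casimirs are given by the monodromies around the punctures. So they are fixed by the mapping classes which fix each puncture.

(2) The Langlands dual cluster Poisson variety is $\Xx_{G^\vee,\Sigma}$, where $G^\vee$ is the adjoint group of the dual type. This identification is equivariant.

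(3) If $n\geq2$, the Donaldson--Thomas transformation is a cluster transformation. Equivalently, there is a reddening sequence.

\smallskip

Let us check \eqref{H}. Choose an ideal triangulation in which every puncture has valence at least $3$. The quiver is obtained by gluing one quiver for each triangle, as described in \cite{GS}. The quiver of a triangle stays connected if one deletes the arrows which join two vertices on the same side. The other arrows do not cancel in the gluing, because no puncture has valence $2$. So the graph of $B$ is connected. Each non-zero $|b_{ij}|$ is $c$ or $2c$, where $c$ is $1$ or the absolute value of an off-diagonal Cartan integer. The $d_i$ are the symmetrizers of the Cartan matrix. So the only primes dividing a non-zero $d_ib_{ij}$ are $2$ and, in type $G_2$, $3$.

\subsection{Periodic tropical points}
We represent tropical points by positive points over a valued field, as in \cite{Le}. The use of positive cross-ratios to define a geodesic current comes from \cite{MZ,BIPP}.

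Order the field $\mathbb F=\mathbb R(t)$ so that $t$ is infinitely large. On positive elements we have $\deg(f+f')=\max(\deg f,\deg f')$. Let $B^\pm$ be opposite Borel subgroups of the split group $G$, and $U\subset B^+$ the unipotent radical, with Chevalley generators $\mathsf x_i$. An element of $U_{>0}\subset U(\mathbb F)$ is a product $\mathsf x_{i_1}(t_1)\cdots\mathsf x_{i_q}(t_q)$ with all $t_k>0$, where $(i_1,\ldots,i_q)$ is any reduced word for the longest element $w_0$. The $t_k$ are its Lusztig coordinates. The sum $\chi_i$ of the $t_k$ with $i_k=i$ is an additive character of $U$.

Let $V$ be the irreducible representation whose highest weight is the sum of the positive roots. It has an invariant symmetric form $(\,,\,)$. Let $v^+$ and $v^-$ be highest and lowest weight vectors. Up to a constant, $\Delta(u):=(v^-,uv^-)$ is the product of the squares of the generalized minors $\Delta_{\varpi_i,w_0\varpi_i}$. We choose the constant to be positive. Then, by \cite{BZ1}:

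\smallskip

($\Delta1$) for any word, $\Delta(\mathsf x_{i_1}(t_1)\cdots\mathsf x_{i_r}(t_r))$ is a polynomial with non-negative coefficients;

($\Delta2$) for a reduced word of $w_0$, it is a monomial in which every $t_k$ occurs.

\smallskip

Fix a complete hyperbolic metric of finite area on $\Sigma$, and let $\mathcal C\subset\partial\mathbb H^2$ be the set of cusps. A point of $\Xx_{G,\Sigma}$ with positive coordinates $Y_i\in\mathbb F$ is given by an equivariant positive map $\beta$ from $\mathcal C$ to the flag variety \cite{FG1}. This means the following. Fix $p\in\mathcal C$, and order $\mathcal C\setminus\{p\}$ linearly. One can normalize $\beta(p)=B^+$ and $\beta(j)=u_j\cdot B^-$, with $u_j\in U$, so that
\[ u_{jk}:=u_j^{-1}u_k\in U_{>0}\qquad\text{for all }j<k. \]
The $u_{jk}$ are unique up to simultaneous conjugation by a positive element of the maximal torus. The positive structure defined by their Lusztig coordinates is the cluster one \cite{FG1,GS}. So the ratios $\Delta(u_{jk})/\Delta(u_{j'k'})$ are subtraction-free functions of the $Y_i$. Conversely, each coordinate $Y_i$ of a triangulation is a subtraction-free function of the Lusztig coordinates of $u_{jk}$ and $u_{km}$, for a suitable quadrilateral $(p,j,k,m)$.

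\begin{prop}\label{tropical}
For any $G$, the only periodic point of a pseudo-Anosov class $\phi$ in $\Xx_{G,\Sigma}(\mz^t)$ is $0$.
\end{prop}

\begin{proof}
Let $(a_i)$ be the coordinates of a periodic point in a triangulation. We may assume that it is fixed by $\phi$. Take the positive point $Y_i=t^{a_i}$. For $j\in\mathcal C$ choose a vector $v_j\in V\otimes\mathbb F$ spanning the line fixed by $\beta(j)$. Put $h(j,k)=\deg(v_j,v_k)$. For cyclically ordered cusps $a,b,c,d$, define the mass of the box $[a,b]\times[c,d]$ to be the integer
\[ h(a,c)+h(b,d)-h(a,d)-h(b,c). \]
It does not depend on the choice of the vectors, and it is additive when a box is subdivided.

With the normalization at $p$ we can take $v_p=v^+$ and $v_j=u_jv^-$. Put $\delta(j,k)=\deg\Delta(u_{jk})$. For $j<k<m$, the boxes $[p,j]\times[k,m]$ and $[j,k]\times[m,p]$ have masses
\begin{equation}\label{masses}
\delta(j,m)-\delta(j,k)\qquad\text{and}\qquad\delta(j,m)-\delta(k,m).
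\end{equation}
These are non-negative by ($\Delta1$), and depend only on the tropical point. So the mass is non-negative, and invariant under $\pi_1(\Sigma)$ and under the lifts of $\phi$.

\smallskip

\emph{Step 1: all boxes have mass $0$.} Call a pair of distinct points of $\partial\mathbb H^2$ heavy if every box which contains it in its interior has positive mass. If some box has positive mass, repeated subdivision gives a heavy pair. Finitely many heavy pairs in the interior of a box can be separated by a subdivision. Since masses are integers, their number is at most the mass of the box.

So the heavy pairs form a locally finite set of geodesics of $\mathbb H^2$, invariant under $\pi_1(\Sigma)$ and the lifts of $\phi$. Every geodesic of $\Sigma$ meets a fixed compact set. Hence this set projects to finitely many geodesics, each of which is closed or has both ends in cusps. A lift of a power of $\phi$ then fixes a hyperbolic element of $\pi_1(\Sigma)$, or two non-commuting parabolic elements. In both cases it fixes a hyperbolic element. This is impossible for a pseudo-Anosov class.

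\smallskip

\emph{Step 2: the point is $0$.} Fix $p$. By \eqref{masses} and Step 1, $\delta(j,k)$ does not depend on $j<k$. Let $j<k<m$, and let $t'$ be a Lusztig coordinate of $u_{km}$ attached to the letter $i$. Let $t''$ be the last coordinate of $u_{jk}$ for a reduced word ending with $i$. By ($\Delta1$) and ($\Delta2$),
\[ \Delta(u_{jm})\geq\Delta(u_{jk}\,\mathsf x_i(t'))\geq\Delta(u_{jk})\,(1+t'/t''). \]
Hence $\deg t'\leq\deg t''$, and so $\deg\chi_i(u_{km})\leq\deg\chi_i(u_{jk})$. The opposite inequality is proved in the same way. Therefore $\deg\chi_i(u_{jk})$ does not depend on $j<k$. After conjugating by an element of the torus, it is $0$ for all $i$.

Now all Lusztig coordinates of all the $u_{jk}$ have degree $\leq0$. Moreover each $u_{jk}$ has, for each letter $i$, a coordinate of degree $0$ attached to $i$. Take a reduced word $(i_1,\ldots,i_q)$ of $w_0$ and cusps $j_0<\cdots<j_q$. In the factor $u_{j_{r-1}j_r}$ of $u_{j_0j_q}$, keep one coordinate of degree $0$ attached to $i_r$, and replace the others by $0$. By ($\Delta1$) and ($\Delta2$) we get $\delta(j_0,j_q)\geq0$. So $\delta(j,k)\geq0$ for all $j<k$. By ($\Delta2$), all Lusztig coordinates have degree exactly $0$. As $p$ was arbitrary, $a_i=\deg Y_i=0$ for all $i$.
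\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
We first treat the case that \S\ref{recall}(3) leaves out.

\begin{lem}\label{once}
Let $n=1$ and $G=\PGL_2$. A pseudo-Anosov class has no periodic horizontal cluster divisor.
\end{lem}

\begin{proof}
Here every seed comes from an ideal triangulation, and its torus is an open set of framed local systems \cite{FG1}. If the peripheral monodromy has distinct eigenvalues, the local system is irreducible and has two framings. So on this locus, the map from the torus to the character variety has finite fibers. A periodic horizontal cluster divisor would thus give a periodic hypersurface of the character variety. It would lift to a periodic irreducible hypersurface $\{f=0\}$ of $\mathrm{Hom}(\pi_1(\Sigma),\SL_2)=\SL_2^{2g}$, stable under conjugation, on which the peripheral trace is not constant.

We used that the coordinate ring of $\SL_2^{2g}$ is factorial. Its units are constant. So $f$ is invariant under conjugation, and is an eigenvector of a power of $\phi$. The trace functions of multicurves form a basis of the invariant functions \cite{CM}, and only peripheral multicurves are periodic. So $f$ is a polynomial in the peripheral trace, a contradiction.
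\end{proof}

Let $\phi$ be pseudo-Anosov. If $n\geq2$, apply Prop.\,\ref{tropical} to $G^\vee$, and then Prop.\,\ref{criterion}. If $n=1$, use Lemma \ref{once}. In both cases Th.\,\ref{cluster} applies, and the invariant rational functions on $\Rep(\Tt)$ are the Casimirs.

By a theorem of Amerik and Campana \cite[Th.\,4.1]{AC}, the closure of a very general orbit of a dominant rational self-map is a fiber of an invariant rational map. The sets of representations with given puncture weights are irreducible, since $N_0$ is a direct summand of $N_l$. This proves (ii).

Conversely, assume that $\phi$ is not pseudo-Anosov. Then a power of $\phi$ fixes an essential non-peripheral curve. The trace of the monodromy along this curve in the adjoint representation takes finitely many values on each orbit. It is not a Casimir: already on Fuchsian local systems, it is not invariant under all Dehn twists. So (ii) fails. \qed

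\begin{remark}
The puncture weights cannot be arbitrary. For a special weight, the skein algebra of the once-punctured torus reduces to that of the closed torus. The latter embeds in a quantum torus on which $\SL_2(\mz)$ acts by monomial maps \cite{FrG}. The intertwiners can then be taken in the normalizer of $A$, which is a finite group.
\end{remark}

\section{Skein algebras at roots of unity}\label{secskein}

Let $\Ss(\Sigma)$ be the Kauffman bracket skein algebra at a root of unity $\zeta$ of order $2l$. It is a domain \cite{PS} of PI-degree $M=l^{3g-3+n}$ \cite{FKL2}. An essential non-peripheral simple closed curve is not central \cite{FKL1}. If $\phi$ is not pseudo-Anosov, a power of $\phi$ fixes such a curve, so $\phi$ is not full by Lemma \ref{lemfull}. It remains to prove the converse in Th.\,\ref{skein}.

\subsection{Punctured surfaces}
Let $n\geq1$, and let $D$ be the division algebra of \S\ref{secsurfaces} for $G=\PGL_2$ and $\e=\zeta^{\pm2}$, the sign depending on conventions. Its degree is $l^{3g-3+n}$ \cite{BL}. The quantum trace \cite{BW} embeds $\Ss(\Sigma)$ in the division ring of fractions $D'$ of the balanced Chekhov--Fock algebra. The ring $D'$ also contains $D$, and both inclusions commute with mapping classes.

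The square of a balanced monomial lies in $D$, and its $l$-th power is central. Since $l$ is odd, $D'$ is obtained from $D$ by a finite extension of the center. The subalgebra $Q(\Ss(\Sigma))$ has the same degree as $D'$, and its center has the same transcendence degree $6g-6+3n$. So $D'$ is also obtained from $Q(\Ss(\Sigma))$ by a finite extension of the center. A power of a pseudo-Anosov class $\phi$ is full on $D$, by \S\ref{proofmain}. By Lemma \ref{lemfull}(1), $\phi$ is full on $Q(\Ss(\Sigma))$.

\subsection{A criterion in terms of the Brauer group}

\begin{prop}\label{brauer}
Let $\Omega$ be a smooth simply connected complex variety, and $p$ an odd prime with $\dim H^2(\Omega;\mathbb F_p)\leq1$. Let $D$ be a central division algebra over $K=\mc(\Omega)$, whose degree $M$ is a power of $p$ greater than $27$. Let $\phi$ be an automorphism of $D$ which induces an automorphism of $\Omega$ without periodic irreducible hypersurface. Then $\phi$ is full.
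\end{prop}

\begin{proof}
An invariant rational function has no zeros or poles. It is constant because $\Omega$ is simply connected. So Lemma \ref{galois} applies with $C=\mc$. The fiber of $\sigma$ over the base point is an $H$-torsor $P_H$ over $K$, on which $\phi$ acts.

Let $H^0$ be the identity component of $H$. The quotient $P_H/H^0$ is finite over $K$. Its branch divisor in $\Omega$ is $\phi$-invariant, hence empty. By purity of the branch locus it defines an \'etale cover of $\Omega$, which is trivial. So after replacing $\phi$ by a power, we have a $\phi$-stable reduction of $P$ to $H^0$.

By Lemma \ref{galois}(2), $H^0$ acts irreducibly. So it is a product of simple adjoint groups $H_i$, and $\mc^M$ is a tensor product of projective representations $V_i$ of the $H_i$. Accordingly $D=\bigotimes_iD_i$, where $D_i$ is a $\phi$-stable central simple subalgebra of degree $\dim V_i$. The ramification divisor of $D_i$ is $\phi$-invariant, hence empty. By purity, $[D_i]\in\Br(\Omega)$.

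By the Kummer sequence, the $p$-torsion of $\Br(\Omega)$ is a quotient of $H^2(\Omega;\mathbb F_p)$. So the classes $[D_i]$ generate a cyclic $p$-group, and $[D]$ is a multiple of one of them. The index $M$ of $D$ then divides the degree of this factor. Hence $H^0$ is simple.

The $H^0$-torsor defines a morphism from the quotient of the weight lattice by the root lattice to $\Br(K)$. It sends a dominant weight to the class of the twisted endomorphism algebra of the corresponding representation \cite{Ti}. Its image contains $[D]$, which has odd order greater than $1$. So $H^0$ has type $A_{r-1}$ or $E_6$. In these types the quotient is cyclic, generated by the highest weight of a representation of dimension $r$ or $27$. So $M$ divides $r$ or $27$. As $M>27$, the type is $A_{r-1}$ with $r\geq M$. Therefore $H=\PGL_M$.
\end{proof}

\subsection{Closed surfaces}
Let $n=0$ and $g\geq3$. The center of $\Ss(\Sigma)$ is equivariantly isomorphic to the coordinate ring of the $\SL_2$-character variety $\overline\Omega$ \cite{FKL1}. This variety is normal \cite{BS}. The locus $\Omega$ of irreducible characters is smooth, and its complement has codimension at least $2$.

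\begin{lem}\label{topology}
1. The variety $\Omega$ is simply connected, and $H_2(\Omega;\mz)\cong\mz\oplus\mz/2$.

2. A pseudo-Anosov class has no periodic irreducible hypersurface in $\Omega$.
\end{lem}

\begin{proof}
1. By \cite{Hi}, $\Omega$ is diffeomorphic to the moduli space of stable Higgs bundles of rank $2$ with trivial determinant. This space contains the cotangent bundle of the moduli space $\mathcal N$ of stable bundles as a Zariski open subset. The complement has codimension $g-1\geq2$. So $\Omega$ and $\mathcal N$ have the same $\pi_1$ and $\pi_2$. These groups are $0$ and $\mz\oplus\mz/2$ by \cite{DU}.

2. Let $E\subset\Omega$ be an irreducible hypersurface, and $c\in H^2(\Omega;\mz)\cong\mz$ its class. Suppose $c\neq0$, and take an odd prime $p'$ which does not divide $c$. By the Kummer sequence, $\Br(\Omega)$ has no $p'$-torsion. But the skein algebra at a root of unity of order $2p'$ is Azumaya over $\Omega$ \cite{GJS}, and is generically a division algebra of degree $(p')^{3g-3}$. This is a contradiction, so $c=0$.

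Since $\Omega$ is simply connected, its Picard group embeds in $H^2(\Omega;\mz)$ and its invertible functions are constant. So $E$ is the divisor of a regular function $f$, unique up to a scalar, and $f$ extends to $\overline\Omega$. If $E$ is periodic, $f$ is an eigenvector of a power of the pseudo-Anosov class. The multicurves form a basis of the functions on $\overline\Omega$ \cite{CM}, and only the empty one is periodic. So $f$ is constant, which is absurd.
\end{proof}

If $l$ is a power of the prime $p$, then so is $M=l^{3g-3}\geq3^6$. By Lemma \ref{topology}, Prop.\,\ref{brauer} applies to $Q(\Ss(\Sigma))$. This completes the proof of Th.\,\ref{skein}. Corollary \ref{basis} now follows from Lemma \ref{lemfull}, since in each case a power of $\phi$ is full. \qed

\end{document}
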